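\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\su}{{\underline s}}
\newcommand{\spaces}{\mathbf{Spaces}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\hAlg}{\mathbf{hAlg}}
\newcommand{\Th}{\mathbf{Th}}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
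\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Rigidification over Finite Product Sketches\\ with Values in Model Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corrigan-Salter proved that space-valued homotopy algebras over a finite product sketch are modelled by strict algebras over a simplicial multi-sorted algebraic theory. We show that one such theory works simultaneously in all simplicial model categories in which finite products of fibrant-cofibrant objects are cofibrant, and that it gives an equivalence of $\infty$-categories. Neither cofibrant generation nor any compatibility of products with colimits is assumed. The hypothesis is necessary and sufficient for a strong form of the conclusion, in which the strict structure is placed on prescribed objects.

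Categories of simplicial algebras seldom satisfy this hypothesis. For them we find a necessary and sufficient condition for every sketch to admit a rigidification. It holds for groups, for commutative rings and for Lie algebras in characteristic zero, and it fails for Leibniz algebras.
\end{abstract}

\section{Introduction}

The circle is a comonoid up to coherent homotopy in pointed spaces, although the only strict comonoid is a point. A simplicial group that models a double loop space is a monoid up to coherent homotopy in simplicial groups, although a strict monoid in that category is abelian. Both structures are described by a finite product sketch, but the diagrams take values in the opposite of the category of pointed spaces in the first case, and in simplicial groups in the second. We ask when structures of this kind can be replaced by strict algebras over a suitable theory.

We write $\spaces$ for the category of simplicial sets. Throughout, $\M$ is a simplicial model category, with small limits and colimits and with functorial factorizations. An object is \emph{bifibrant} if it is fibrant and cofibrant. Finite products include the empty one.

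\begin{definition}
A \emph{finite product sketch} is a small category $\B$ together with a set of finite discrete cones $(\alpha_0\to\alpha_k)_{1\le k\le n}$, $n\ge0$. A \emph{homotopy $\B$-algebra in $\M$} is a functor $X\colon\B\to\M$ with fibrant values such that $X(\alpha_0)\to\prod_kX(\alpha_k)$ is a weak equivalence for each of these cones. Such functors and their natural transformations form the category $\hAlg^\B(\M)$.
\end{definition}

\begin{definition}
An \emph{$S$-sorted simplicial algebraic theory}, or just a \emph{theory}, is a simplicial category $\T$ whose objects are the finite tuples $\su=(s_1,\dots,s_n)$ of elements of $S$, with chosen projections that make $\su$ the enriched product of $s_1,\dots,s_n$. It is \emph{ordinary} if its mapping spaces are discrete. A \emph{strict $\T$-algebra in $\M$} is a simplicial functor $\T\to\M$ with fibrant values which preserves finite products. Strict algebras form the category $\Alg^\T(\M)$.
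\end{definition}

In both categories weak equivalences are defined objectwise. For $\M=\spaces$ the requirement of fibrant values makes no difference, since one can apply $\mathrm{Ex}^\infty$. Extending work of Badzioch \cite{Ba1,Ba2} and Bergner \cite{Be1}, Corrigan-Salter obtained the following result.

\begin{theorem}[\cite{CS}]\label{CS THM}
Every finite product sketch $\B$ has an associated theory $\T$ for which $\hAlg^\B(\spaces)$ and $\Alg^\T(\spaces)$ have equivalent homotopy categories.
\end{theorem}

The proof resolves algebras by free ones, and uses that finite products of spaces commute with filtered colimits and geometric realization. This commutation fails in our first example. In the second, products do not preserve cofibrancy, so free algebras are not evidently homotopy invariant.

In order to say when rigidification fails, as well as when it holds, we fix the comparison functor. Write $L\A$ for the $\infty$-categorical localization of a category with weak equivalences $\A$, and $N\T$ for the $\infty$-category associated to a simplicial category $\T$. For an $\infty$-category $\cC$ with finite products, let $\Mod^\B(\cC)\subseteq\Fun(\B,\cC)$ consist of the functors sending the cones of $\B$ to product cones. Let $\Mod^\T(\cC)\subseteq\Fun(N\T,\cC)$ consist of the functors preserving finite products. We recall in Section \ref{MODELS} that $L\hAlg^\B(\M)\simeq\Mod^\B(L\M)$ and that there is a canonical functor
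\[
\Theta_\T\colon L\Alg^\T(\M)\longrightarrow\Mod^\T(L\M).
\]

\begin{definition}
A \emph{theory of $\B$} is a theory $\T$, sorted by the objects of $\B$, together with a model $j\in\Mod^\B(N\T)$ such that $j(b)\simeq b$ for all $b$ and $j^*\colon\Mod^\T(\cC)\to\Mod^\B(\cC)$ is an equivalence for every $\cC$ with finite products. It \emph{rigidifies $\B$ in $\M$} if the resulting functor
\[
L\Alg^\T(\M)\longrightarrow\Mod^\B(L\M)\simeq L\hAlg^\B(\M)
\]
is an equivalence. In that case the two homotopy categories are equivalent.
\end{definition}

Our extension of Theorem \ref{CS THM} is as follows.

\begin{theorem}\label{MAIN}
Every finite product sketch $\B$ has a theory $\T_\B$ which rigidifies it in every simplicial model category satisfying the condition
\begin{center}
$(*)$\quad finite products of bifibrant objects are cofibrant.
\end{center}
\end{theorem}

\begin{example}
Condition $(*)$ holds in the following cases.
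\begin{itemize}
\item[i)] All objects are cofibrant. This covers $\spaces$, marked simplicial sets, and left Bousfield localizations of injective model categories of simplicial presheaves. Every presentable $\infty$-category has a model of the last kind.
\item[ii)] $\M$ is a cartesian monoidal model category with cofibrant unit, such as compactly generated spaces.
\item[iii)] $\M$ is additive.
\item[iv)] $\M$ is the opposite of a simplicial model category whose objects are all fibrant. This instance of i) gives the rigidification of coalgebraic structures on pointed topological spaces, simplicial groups and simplicial commutative rings.
\end{itemize}
\end{example}

The $S$-sorted theories form a model category $\Th_S$ in which fibrations and weak equivalences are detected on mapping spaces \cite[\S7]{Re2}. We may take for $\T_\B$ any cofibrant theory of $\B$. Theorem \ref{MAIN} then follows from the next statement, which also explains the role of $(*)$.

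\begin{theorem}\label{COFIBRANT}
The following are equivalent for a simplicial model category $\M$.
\begin{itemize}
\item[i)] $\M$ satisfies $(*)$.
\item[ii)] Let $\T$ be a cofibrant $S$-sorted theory, $Y$ a strict $\T$-algebra, and $\varphi\colon X\to\Theta_\T Y$ a morphism in $\Mod^\T(L\M)$. For $s\in S$ let $p_s\colon Z_s\to Y_s$ be a fibration with cofibrant domain which is equivalent to $\varphi_s$ in $(L\M)_{/Y_s}$. Then the objects $Z_s$ carry a strict $\T$-algebra structure such that $p$ is a morphism of strict algebras and $\Theta_\T p$ is equivalent to $\varphi$ over $\Theta_\T Y$.
\end{itemize}
If they hold, then $\Theta_\T$ is an equivalence for every cofibrant theory $\T$.
\end{theorem}

One would like to remove $(*)$ from Theorem \ref{MAIN} altogether. This is impossible, even for proper combinatorial model categories and even if the theory may depend on $\M$. For the categories produced by Theorem \ref{CS THM} we can identify the obstruction exactly. Given a theory $\R$, let $\M_\R$ be the model category of all simplicial functors $\R\to\spaces$ that preserve finite products. Call an object of $\M_\R$ \emph{elementary} if it is built from free algebras on finite sets of vertices by finitely many finite products and finite coproducts.

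\begin{theorem}\label{CRITERION}
For any theory $\R$ the following are equivalent.
\begin{itemize}
\item[i)] For $\M=\M_\R$, the functor $\Theta_\T$ is an equivalence for every cofibrant theory $\T$. In particular $\T_\B$ rigidifies $\B$ in $\M_\R$ for every $\B$.
\item[ii)] Every finite product sketch is rigidified in $\M_\R$ by some theory of it, cofibrant or not.
\item[iii)] The coproduct of any two elementary objects of $\M_\R$ is a homotopy coproduct.
\end{itemize}
If $\M_\R$ has a zero object, it suffices to require {\rm ii)} for the single sketch describing an object with two binary operations. If the conditions hold, then {\rm i)} holds in every simplicial model category which is a left Bousfield localization of $\M_\R$.
\end{theorem}

Condition iii) is satisfied by simplicial groups, by simplicial commutative algebras over any commutative ring, and by symmetric spectra. For algebras over a linear operad it becomes a property of Poincar\'e--Birkhoff--Witt type.

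\begin{corollary}\label{PBW}
Let $\cO$ be an operad of vector spaces over a field $k$ of characteristic zero, with $\cO(0)=0$ and $\cO(1)=k$. The following are equivalent.
\begin{itemize}
\item[i)] Every finite product sketch can be rigidified in simplicial $\cO$-algebras.
\item[ii)] Finite coproducts of simplicial $\cO$-algebras preserve weak equivalences.
\item[iii)] There are representations $G(p,q)$ of $\mathfrak S_p\times\mathfrak S_q$ and a linear isomorphism, natural in the $\cO$-algebras $A$ and $A'$,
\[
A\amalg A'\cong\bigoplus_{p,q}G(p,q)\otimes_{\mathfrak S_p\times\mathfrak S_q}\bigl(A^{\otimes p}\otimes A'^{\otimes q}\bigr).
\]
\end{itemize}
\end{corollary}

The closest earlier work on changing the target is by Rosick\'y \cite{Ro}. He treats theories enriched in a finitely combinatorial monoidal model category $\mathcal V$, with values in $\mathcal V$ itself, under further hypotheses which include a fibrant approximation preserving the relevant limits. Caviglia and Horel \cite{CH} rigidify space-valued models of certain connected limit sketches. The existence of a theory of $\B$, and with it the $\infty$-categorical form of Theorem \ref{CS THM} for spaces, follows from \cite{HTT} and the results of Badzioch and Bergner; we claim no novelty for it.

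Theorem \ref{COFIBRANT} parallels the rectification of coalgebras over a cofibrant dg operad over a field, due to Petersen, Roca i Lucio and Yalin \cite{PRY}. Our proof rests on the homotopy invariance principle of Boardman and Vogt \cite{BV}, in the formulation by endomorphism objects found in \cite{Re1,BM}, and on Cisinski's approximation theorem \cite{Ci}. Theorem \ref{CRITERION} compares strict and coherent interchange of two structures, a question studied for $E_n$-operads by Fiedorowicz and Vogt \cite{FV}. The link between free right modules and Poincar\'e--Birkhoff--Witt theorems used for Corollary \ref{PBW} is that of Dotsenko and Tamaroff \cite{DT}.

\section{Organization of Paper}

Section \ref{MODELS} states the results we quote, describes the models of free theories and constructs $\T_\B$. In Section \ref{RESOLUTION} we resolve a theory by its simplicial degrees, and deduce that coherent functors between theories can be made strict. Theorems \ref{MAIN} and \ref{COFIBRANT} are proved in Section \ref{PF MAIN}, Theorem \ref{CRITERION} in Section \ref{PF CRITERION}, and Corollary \ref{PBW} in Section \ref{PF PBW}. Section \ref{EXAMPLES} contains examples and counterexamples.

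\section{Models of Sketches and Theories}\label{MODELS}

We write $\cS$ for the $\infty$-category of spaces. For a simplicial category $\mathbf C$, the $\infty$-category $N\mathbf C$ is the coherent nerve of $\mathrm{Ex}^\infty\mathbf C$. The functor $N$ preserves finite products.

\medskip
\noindent{\bf The comparison functor.}
By \cite[4.7, 4.8]{DK}, the localization functor of $\M$ extends to a functor $\gamma\colon N\M\to L\M$, and $\Map(Z,Y)\to\Map_{L\M}(Z,Y)$ is a weak equivalence for $Z$ cofibrant and $Y$ fibrant. On fibrant objects, $\gamma$ preserves finite products and pullbacks along fibrations. Applying $N$ to the evaluation functor $\Alg^\T(\M)\times\T\to\M$ and composing with $\gamma$ defines $\Theta_\T$. It is natural with respect to all simplicial functors between theories that preserve finite products.

The categories $\Alg^\T(\M)$ and $\hAlg^\B(\M)$ are categories of fibrant objects in the sense of \cite{Br}. Fibrations and pullbacks along them are objectwise, and $Y^{\Delta^1}$ is a path object for $Y$. We need the following case of the approximation theorem of \cite[\S7.6]{Ci}, and include its short proof.

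\begin{lemma}\label{APPROX}
Let $\A$ be a category of fibrant objects, $\cD$ an $\infty$-category with finite limits, and $F\colon\A\to\cD$ a functor preserving the terminal object and pullbacks along fibrations. Suppose that
\begin{itemize}
\item[i)] $f$ is a weak equivalence if and only if $Ff$ is an equivalence;
\item[ii)] every morphism $X\to FY$ is equivalent over $FY$ to the image of a morphism $Z\to Y$.
\end{itemize}
Then $F$ induces an equivalence $L\A\to\cD$.
\end{lemma}

\begin{proof}
By \cite[\S7.5]{Ci}, $L\A$ has finite limits and the induced functor, also denoted $F$, preserves them. Every morphism of $L\A$ is represented by a span $x\xleftarrow{\sim}z\to y$ \cite{Br}, so $F$ is conservative. By ii) it is essentially surjective on each slice, and in particular essentially surjective.

Given $g\colon Fx\to Fy$, its graph $Fx\to F(x\times y)$ comes from a morphism $z\to x\times y$. By conservativity $z\to x$ is an equivalence, so $g$ comes from a morphism $x\to y$. Thus $F$ is surjective on $\pi_0$ of mapping spaces. The same argument applies to the functors induced by $F$ on slices. Apply it over the cotensor $y^{\partial\Delta^n}$, to an object $x\to y^{\partial\Delta^n}$ and the diagonal $y\to y^{\partial\Delta^n}$. It shows that $\Map(x,y)\to\Map(Fx,Fy)$ has the right lifting property in $\cS$ against $\partial\Delta^n\to\Delta^n$ for all $n\ge0$. Hence this map is an equivalence.
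\end{proof}

\begin{corollary}\label{FULL}
Let $\A$ be a category of fibrant objects whose weak equivalences are exactly the maps inverted in $L\A$. Let $\A'$ be a full subcategory which contains the terminal object and is closed under weak equivalence and under pullbacks along fibrations. Then $L\A'\to L\A$ is fully faithful.
\end{corollary}

\begin{proof}
The subcategory $\A'$ is a category of fibrant objects. Let $\cD\subseteq L\A$ be the full subcategory on its objects. Representing morphisms by spans, we see that $\cD$ is closed under finite limits and that Lemma \ref{APPROX} applies to $\A'\to\cD$.
\end{proof}

By \cite[7.9.8]{Ci}, the localization of the category of objectwise fibrant diagrams $\B\to\M$ is $\Fun(\B,L\M)$. Corollary \ref{FULL} therefore gives $L\hAlg^\B(\M)\simeq\Mod^\B(L\M)$.

\medskip
\noindent{\bf Strict algebras in spaces.}
For any theory $\R$, the category $\M_\R$ is a simplicial model category with objectwise fibrations and weak equivalences \cite[\S7]{Re2}. The rigidification theorem of Badzioch and Bergner \cite{Ba1,Be1} holds for simplicial theories; see \cite[3.3, 3.5]{Ro}. Together with \cite[4.2.4.4]{HTT}, it says that the natural functor
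\begin{equation}\label{BB}
L\M_\R\longrightarrow\Mod^\R(\cS)
\end{equation}
is an equivalence. Consequently sifted colimits in $L\M_\R$ are computed on underlying spaces, and $\gamma\colon\M_\R\to L\M_\R$ preserves finite products and filtered colimits.

The model category $\Th_S$ is itself of the form $\M_\R$. It is right proper, because $\spaces$ is. By the small object argument, a cofibrant theory is a retract of a theory which is free in each simplicial degree. The initial object $\I$ of $\Th_S$ is the free category with finite products on $S$, and $\Mod^\I(\cC)\simeq\cC^S$.

For a family $Z=(Z_s)_{s\in S}$ in a simplicial category with finite products, put $Z_\su=\prod_iZ_{s_i}$. The \emph{endomorphism theory} $\End(Z)$ has mapping spaces $\Map(Z_\su,Z_{\su'})$. Strict $\T$-algebra structures on $Z$ are morphisms $\T\to\End(Z)$ in $\Th_S$.

\begin{proposition}\label{EXISTENCE}
Every finite product sketch $\B$ has a cofibrant theory $\T_\B$.
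\end{proposition}

\begin{proof}
By the dual of \cite[5.3.6.2]{HTT}, there is a small $\infty$-category $\B^\times$ with finite products and a model $j\colon\B\to\B^\times$ such that restriction identifies product-preserving functors $\B^\times\to\cC$ with $\Mod^\B(\cC)$. Every object of $\B^\times$ is a finite product of objects $j(b)$. Present the $\infty$-category of presheaves on $\B^\times$ by an injective model category of simplicial presheaves, and choose fibrant objects $Z_b$ representing the $j(b)$. All objects there are cofibrant, so $\gamma$ identifies $N\End(Z)$ with $\B^\times$. Let $\T_\B$ be a cofibrant replacement of $\End(Z)$.
\end{proof}

\noindent{\bf Free theories and free algebras.}
Call a functor $\cC\to\cS^S$ \emph{algebraic} if $\cC$ has sifted colimits and the functor is a conservative right adjoint which preserves them. Since finite $S$-sorted sets generate $\cS^S$ under sifted colimits, \cite[4.7.3.16]{HA} gives the following criterion.

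\begin{lemma}\label{MONADIC}
A functor $\cC\to\cD$ which commutes with algebraic functors to $\cS^S$ is an equivalence if and only if it preserves the free object on each finite $S$-sorted set.\qed
\end{lemma}

A \emph{signature} $\Sigma$ is a set of symbols $f\colon(s_1,\dots,s_n)\to t$ with $s_i,t\in S$. It generates a free ordinary theory $\F\Sigma$. It also defines a sketch $\B_\Sigma$, whose objects are the sorts and one object $v_f$ for each symbol. The non-identity morphisms are an arrow $v_f\to t$ and the legs of a cone $(v_f\to s_i)_i$, for each $f$. No two of these are composable. A model of $\B_\Sigma$ in $\cC$ therefore amounts to objects $X_s$ and morphisms $X_\su\to X_t$, one for each symbol, with no further data. We call it a \emph{$\Sigma$-algebra}.

Suppose that $\cC$ is cocomplete and that its finite products commute with filtered colimits. Then $\Sigma$-algebras are the algebras of the finitary endofunctor $\Phi(X)_t=\coprod_{f\colon\su\to t}X_\su$ of $\cC^S$. By Ad\'amek's construction, established for $\infty$-categories in \cite[\S\S4.1--4.2]{GHK}, the free $\Sigma$-algebra on $X\in\cC^S$ is
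\begin{equation}\label{ADAMEK}
F=\colim_iF^i,\qquad F^0=X,\qquad F^{i+1}=X\amalg\Phi(F^i),
\end{equation}
and it satisfies $F\simeq X\amalg\Phi(F)$.

\begin{lemma}\label{FREE}
For every $\infty$-category $\cC$ with finite products, restriction along $\B_\Sigma\to\F\Sigma$ is an equivalence $\Mod^{\F\Sigma}(\cC)\to\Mod^{\B_\Sigma}(\cC)$.
\end{lemma}

\begin{proof}
Take first $\cC=\cS$. Both sides are algebraic over $\cS^S$. The free $\F\Sigma$-model on a finite sorted set is corepresentable, so it is the discrete algebra of terms. By \eqref{ADAMEK}, the free $\Sigma$-algebra in $\cS$ is the same algebra of terms. Lemma \ref{MONADIC} applies.

The statement follows for presheaf $\infty$-categories, where products are pointwise. In general, embed $\cC$ in its presheaves, enlarging the universe if necessary. On either side, the models in $\cC$ are the models in presheaves whose sorts are representable.
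\end{proof}

\section{Simplicial Resolution of an Algebraic Theory}\label{RESOLUTION}

Call a map $\mathbf U_\bullet\to\mathbf V_\bullet$ of simplicial objects in $\Th_S$ a \emph{diagonal equivalence} if, for all tuples $\su,\su'$, the map of bisimplicial sets $\mathbf U_\bullet(\su,\su')\to\mathbf V_\bullet(\su,\su')$ is a weak equivalence on diagonals.

\begin{lemma}\label{DESCENT}
A diagonal equivalence induces equivalences
\begin{itemize}
\item[i)] $\colim_n\mathbf U_n\to\colim_n\mathbf V_n$ in $L\Th_S$;
\item[ii)] $\colim_nN\mathbf U_n\to\colim_nN\mathbf V_n$ in $\Cat$, and hence in $(\Cat)_{\I/}$;
\item[iii)] $\lim_n\Mod^{\mathbf V_n}(\cC)\to\lim_n\Mod^{\mathbf U_n}(\cC)$, for every $\cC$ with finite products.
\end{itemize}
\end{lemma}

\begin{proof}
Part i) holds because sifted colimits in $L\Th_S$ are computed on mapping spaces. For ii), recall that $N\mathbf C$ is naturally the image of the simplicial space
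\[
[k]\longmapsto\coprod_{c_0,\dots,c_k}\mathbf C(c_0,c_1)\times\dots\times\mathbf C(c_{k-1},c_k)
\]
under the left adjoint functor from simplicial spaces to $\Cat$ \cite{Be2,JT}. The set of objects is fixed, and diagonals commute with coproducts and finite products. So the map is already an equivalence on the colimits of these simplicial spaces. Finally, $\lim_n\Mod^{\mathbf U_n}(\cC)$ is the full subcategory of $\Fun(\colim_nN\mathbf U_n,\cC)$ on the functors whose restriction to $\I$ preserves finite products, and likewise for $\mathbf V_\bullet$. This gives iii).
\end{proof}

For ordinary theories $\T$ and $\R$ with sorts $S$ and $S'$, the Kronecker product $\T\otimes\R$ is the $(S\times S')$-sorted theory of $\T$-algebras in the category of $\R$-algebras. For simplicial theories we form it degreewise. An object of $\M_{\T\otimes\R}$ is a family of simplicial sets with commuting actions of $\T_n$ and $\R_n$ in degree $n$, compatible with the simplicial operators. This is the same as a product-preserving simplicial functor $\T\to\M_\R$. So \eqref{BB} gives equivalences, natural in $\T$,
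\begin{equation}\label{KRONECKER}
L\Alg^\T(\M_\R)\simeq L\M_{\T\otimes\R}\simeq\Mod^{\T\otimes\R}(\cS).
\end{equation}

Let $\T^{\Delta^n}$ be the theory with mapping spaces $\T(\su,\su')^{\Delta^n}$. In degree $m$ it is the ordinary theory $\Hom(\Delta^n\times\Delta^m,\T)$. The two projections of $\Delta^n\times\Delta^m$ give maps of simplicial objects in $\Th_S$,
\begin{equation}\label{ZIGZAG}
\T_\bullet\longrightarrow\T^{\Delta^\bullet}\longleftarrow\T,
\end{equation}
where each $\T_n$ is regarded as an ordinary theory and the object on the right is constant.

\begin{lemma}\label{DIAGONAL}
Both maps in \eqref{ZIGZAG} are diagonal equivalences, and they remain so after applying $-\otimes\R$ for any theory $\R$.
\end{lemma}

\begin{proof}
Let $G$ be any functor from ordinary $S$-sorted theories to $\spaces$. A contraction of $\Delta^n$ shows that $\T\to\T^{\Delta^n}$ is a simplicial homotopy equivalence of simplicial objects in the category of ordinary theories. Any functor applied degreewise preserves simplicial homotopies. Hence
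\[
G(\T_m)\longrightarrow G(\Hom(\Delta^n\times\Delta^m,\T))
\]
is a weak equivalence after realization in $m$, for each $n$, and so on the diagonals of these trisimplicial sets. By symmetry in $m$ and $n$, the same holds for the map from $G(\T_n)$. Now take for $G(\mathbf U)$ a set of morphisms of $\mathbf U$, or a mapping space of $\mathbf U\otimes\R$.
\end{proof}

\begin{proposition}\label{FF}
The functor $N\colon L\Th_S\to(\Cat)_{\I/}$ is fully faithful.
\end{proposition}

\begin{proof}
We must show that $\Map_{L\Th_S}(\T,\E)\to\Map_{\I/}(N\T,N\E)$ is an equivalence. We may assume that each $\T_n$ is free. By Lemmas \ref{DESCENT} and \ref{DIAGONAL}, this map is the limit of the corresponding maps for the $\T_n$. It thus suffices to treat $\T=\F\Sigma$.

In this case the source is $\prod_{f\colon\su\to t}\E(\su,t)$, by the derived adjunction between theories and families of spaces of operations. A functor $\F\Sigma\to N\E$ under $\I$ necessarily preserves finite products. The target is therefore the fiber of $\Mod^{\F\Sigma}(N\E)\to\Mod^\I(N\E)$ over the structure functor of $\E$. By Lemma \ref{FREE} this is the same product. Both identifications are given by evaluation on the symbols $f$, so they are compatible.
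\end{proof}

\section{Proof of Theorem \ref{MAIN} and Theorem \ref{COFIBRANT}}\label{PF MAIN}

\begin{proof}[Proof of Theorem \ref{COFIBRANT}]
Assume $(*)$, and let $\T$, $Y$, $\varphi$ and $p$ be as in ii). Each $Z_s$ is bifibrant, so each $Z_\su$ is bifibrant. Put $\E'=\End(Y)$, and let $y\colon\T\to\E'$ be the structure of $Y$. Let $\E$ be the endomorphism theory of the family $(p_s)$ in the category of arrows of $\M$, so that
\begin{equation}\label{END}
\E(\su,t)=\Map(Z_\su,Z_t)\times_{\Map(Z_\su,Y_t)}\Map(Y_\su,Y_t).
\end{equation}
A lift of $y$ along the projection $q\colon\E\to\E'$ is precisely a strict structure on $Z$ for which $p$ is a morphism of algebras. As $Z_\su$ is cofibrant, $\Map(Z_\su,Z_t)\to\Map(Z_\su,Y_t)$ is a Kan fibration. Hence $q$ is a fibration of theories, and \eqref{END} is a homotopy pullback.

The tautological $\E'$-algebra gives a functor $N\E'\to L\M$. Using evaluation at the target, form the pullback of $\infty$-categories
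\[
\cP=\Fun(\Delta^1,L\M)\times_{L\M}N\E'.
\]
The tautological morphism of $\E$-algebras $p$ gives a functor $u\colon N\E\to\cP$ over $N\E'$. The mapping spaces in an $\infty$-category of arrows are homotopy pullbacks, so
\[
\Map_\cP(u\su,ut)\simeq\Map_{L\M}(Z_\su,Z_t)\times^h_{\Map_{L\M}(Z_\su,Y_t)}\E'(\su,t).
\]
Since $Z_\su$ is cofibrant and $Z_t,Y_t$ are fibrant, $u$ maps \eqref{END} to this space by an equivalence. The same holds with a tuple in place of $t$. Thus $u$ is fully faithful.

The morphism $\varphi$ is a functor $N\T\to\cP$ lifting $Ny$. Its restriction to $\I$ and the restriction of $u$ to $\I$ are two objects of
\[
\Mod^\I(L\M)_{/Y}\simeq\prod_{s\in S}(L\M)_{/Y_s},
\]
and they are equivalent by the hypothesis on the $p_s$. We obtain a commutative square of $\infty$-categories over $N\E'$:
\[
\begin{CD}
\I @>>> N\E\\
@VVV @VVuV\\
N\T @>\varphi>> \cP .
\end{CD}
\]
The left functor is essentially surjective and the right one is fully faithful, so there is a diagonal $N\T\to N\E$ under $\I$ and over $\cP$. By Proposition \ref{FF}, it comes from a morphism $\T\to\E$ in $(L\Th_S)_{/\E'}$.

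Since $\Th_S$ is right proper, this slice is the localization of the model category $\Th_S/\E'$. There $\T$ is cofibrant and $\E$ is fibrant. Our morphism is therefore represented by an actual lift $\ell\colon\T\to\E$ of $y$. For the strict structure on $Z$ defined by $\ell$ we have $\Theta_\T p=u\circ N\ell$, which is equivalent to $\varphi$ as a lift of $Ny$. This proves ii).

Conversely, assume ii). Let $Y_1,\dots,Y_n$ be bifibrant, $n\ge0$, and let $Y_0$ be their product. The identity of $Y_0$ makes $Y$ a strict algebra over the free theory on one symbol $(1,\dots,n)\to0$. Take $\varphi$ and $p_1,\dots,p_n$ to be identities, and let $p_0\colon Z_0\to Y_0$ be an acyclic fibration with $Z_0$ cofibrant. The operation on $Z$ provided by ii) is a section of $p_0$. So $Y_0$ is a retract of $Z_0$, and is cofibrant.

For the last assertion apply Lemma \ref{APPROX} to $\Alg^\T(\M)\to\Mod^\T(L\M)$. Limits in the target are pointwise, so this functor preserves the terminal object and pullbacks along fibrations. Condition i) of the lemma holds because $\gamma$ inverts exactly the weak equivalences. For condition ii), let $\varphi\colon X\to\Theta_\T Y$ be given. Represent each $\varphi_s$ by a map from a cofibrant object to $Y_s$, and factor it as an acyclic cofibration followed by a fibration $p_s$. Part ii) of the theorem supplies the required morphism $Z\to Y$.
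\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Take $\T_\B$ from Proposition \ref{EXISTENCE}; it does not depend on $\M$. If $\M$ satisfies $(*)$, then Theorem \ref{COFIBRANT} gives the first of the equivalences
\[
L\Alg^{\T_\B}(\M)\simeq\Mod^{\T_\B}(L\M)\simeq\Mod^\B(L\M)\simeq L\hAlg^\B(\M).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{CRITERION}}\label{PF CRITERION}

In this section $\M=\M_\R$, where $\R$ has sorts $S'$. The first two lemmas reduce both i) and ii) to free theories.

\begin{lemma}\label{REDUCE ONE}
If $\Theta_{\F\Sigma}$ is an equivalence for every signature $\Sigma$, then $\Theta_\T$ is an equivalence for every cofibrant theory $\T$.
\end{lemma}

\begin{proof}
Equivalences are closed under retracts, so we may assume that each $\T_n$ is free. Apply the natural transformation $\Theta$ to \eqref{ZIGZAG} and take limits over $n$. On the targets of $\Theta$, both maps induce equivalences by Lemmas \ref{DESCENT} and \ref{DIAGONAL}. On the sources they do so by \eqref{KRONECKER} and the same lemmas, applied after $-\otimes\R$. Thus $\Theta_\T$ is equivalent to $\lim_n\Theta_{\T_n}$.
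\end{proof}

\begin{lemma}\label{REDUCE TWO}
If some theory $\T$ of $\B_\Sigma$ rigidifies $\B_\Sigma$ in $\M$, then $\Theta_{\F\Sigma}$ is an equivalence.
\end{lemma}

\begin{proof}
By Lemma \ref{FREE}, $N\T$ and $\F\Sigma$ have the same universal property, so they are equivalent under $\B_\Sigma$. Hence the full subcategory of $\pi_0\T$ on the tuples of sorts of $\Sigma$ is isomorphic to $\F\Sigma$, and its inclusion is an equivalence. A retraction onto it gives a product-preserving simplicial functor $r\colon\T\to\F\Sigma$. Choosing a vertex of $\T$ in the component of each symbol gives a product-preserving functor $i\colon\F\Sigma\to\T$ with $ri=\mathrm{id}$. So $\Theta_{\F\Sigma}$ is a retract of $\Theta_\T$.
\end{proof}

We compare strict and derived constructions in the comma $\infty$-category $\cG$ of triples $(A',A,c)$, where $A'\in L\M$, $A\in\M$ and $c\colon A'\to\gamma A$. Here $\M$ is regarded as an ordinary category. Colimits in $\cG$ are computed in each component. So are finite products, since $\gamma$ preserves them. In particular, finite products commute with filtered colimits in $\cG$.

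Call a triple \emph{exact} if $c$ is an equivalence. Exact triples are closed under finite products, filtered colimits and retracts. Call a triple \emph{free} if it is $(\gamma A,A,\mathrm{id})$ with $A$ free on a finite set of vertices. Free triples are closed under finite coproducts. Call a triple \emph{elementary} if it is built from free triples by finite products and finite coproducts.

The coproduct of two exact triples, with strict components $A_1$ and $A_2$, is exact if and only if $A_1\amalg A_2$ is a homotopy coproduct. By induction on the construction, condition iii) of the theorem is therefore equivalent to
\begin{center}
iii$'$)\quad every elementary triple is exact.
\end{center}

\begin{lemma}\label{EXACT}
The functor $\Theta_{\F\Sigma}$ is an equivalence if and only if, for every family $X=(X_s)$ of free triples almost all of which are initial, each sort of the free $\Sigma$-algebra on $X$ in $\cG$ is exact.
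\end{lemma}

\begin{proof}
By \eqref{KRONECKER} and Lemma \ref{FREE}, $\Theta_{\F\Sigma}$ is the functor from $L\M_{\F\Sigma\otimes\R}$ to $\Sigma$-algebras in $L\M$ given by $\gamma$. Both are algebraic over $\cS^{S\times S'}$. The families $X$ correspond to finite $(S\times S')$-sorted sets $V$. Let $(F',F,c)$ be the free $\Sigma$-algebra on $X$ in $\cG$. The two projections of $\cG$ preserve the construction \eqref{ADAMEK}. Hence $F$ is the strict free algebra on $V$, which is also the free object of $L\M_{\F\Sigma\otimes\R}$, and $F'$ is the free object on $V$ in the target. The map $c$ is a morphism of $\Sigma$-algebras under $V$, so it is the canonical comparison. Now use Lemma \ref{MONADIC}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CRITERION}]
Proposition \ref{EXISTENCE} shows that i) implies ii).

Assume iii$'$), and form \eqref{ADAMEK} in $\cG$ for a family of free triples. If $\Sigma$ has finitely many symbols, each sort of each $F^i$ is elementary, hence exact. For general $\Sigma$, induction on $i$ shows that $F^i$ is the filtered colimit of the corresponding objects for the finite subsets of $\Sigma$. So each $F^i$, and then $F$, has exact sorts. Lemmas \ref{EXACT} and \ref{REDUCE ONE} give i).

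Assume ii). An elementary triple is the value of a finite rooted tree whose nodes are labelled by free triples, by products or by coproducts, the first kind having no children. Define a signature whose sorts are the nodes. A product node receives one symbol, whose inputs are its children. A coproduct node receives one unary symbol from each child. Let $X_s$ be the label of $s$ if this is a free triple, and the initial object otherwise. The relation $F\simeq X\amalg\Phi(F)$ shows, by induction from the leaves, that $F_s$ is the value of the subtree at $s$. By Lemmas \ref{REDUCE TWO} and \ref{EXACT}, the value at the root is exact. This proves iii$'$).

Suppose next that $\M$ has a zero object, and that ii) is known only for $\B_\Sigma$, where $\Sigma$ has one sort and two binary symbols. Then $\cG$ has a zero object, so summands of finite coproducts and factors of finite products are retracts. For a free triple $X$, the free $\Sigma$-algebra $F$ is exact and satisfies
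\[
F\simeq X\amalg(F\times F)\amalg(F\times F).
\]
Thus $0$, $X$, $F\times F$ and $F\amalg F$ are retracts of $F$. It follows that the retracts of $F$ are closed under finite products and finite coproducts. Given an elementary triple, take for $X$ the coproduct of the free triples used to build it. The triple is then a retract of $F$, hence exact.

Finally, let $\M'$ be a left Bousfield localization of $\M$. Its fibrant objects are the local fibrant objects of $\M$, and the weak equivalences and fibrations between them are unchanged. By Corollary \ref{FULL}, the source and target of $\Theta_\T$ for $\M'$ are full subcategories of those for $\M$. Both are defined by the condition that all sorts be local. So the equivalence for $\M$ restricts to one for $\M'$.
\end{proof}

\section{Proof of Corollary \ref{PBW}}\label{PF PBW}

In characteristic zero, tensor products and coinvariants of finite groups preserve weak equivalences of simplicial vector spaces. So iii) implies ii), and ii) implies i) by Theorem \ref{CRITERION}. It remains to deduce iii) from i).

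We also write $\cO$ for the free algebra monad. Identify a family $K$ of $(\mathfrak S_p\times\mathfrak S_q)$-representations with the functor
\[
K(V,W)=\bigoplus_{p,q}K(p,q)\otimes_{\mathfrak S_p\times\mathfrak S_q}(V^{\otimes p}\otimes W^{\otimes q}).
\]
A \emph{module} is such a functor with an associative and unital action $K(\cO V,\cO W)\to K(V,W)$. Kernels and cokernels of maps of modules are modules. For $\cO$-algebras $A,A'$, let $\mathrm{Bar}(K;A,A')$ be the simplicial vector space $[n]\mapsto K(\cO^nA,\cO^nA')$.

Let $V$ and $W$ be the algebras with bases $x_1,\dots,x_p$ and $y_1,\dots,y_q$ on which all operations of arity at least two vanish. Then $\mathrm{Bar}(K;V,W)$ is graded by $\mathbb N^{p+q}$. Let $H_i(K)(p,q)$ be the $i$-th homotopy group of its part of degree $(1,\dots,1)$. The functors $H_i$ take short exact sequences of modules to long exact sequences, and $H_0(K)$ is the quotient of $K$ by the elements obtained by inserting operations of arity at least two. By considering the least total arity in which $K$ is nonzero, we see that $H_0(K)=0$ forces $K=0$.

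Take the module $C(V,W)=\cO(V\oplus W)$. Then $\mathrm{Bar}(C;A,A')$ is the coproduct of the standard free resolutions of $A$ and $A'$. It is thus their homotopy coproduct, and its $\pi_0$ is $A\amalg A'$. The algebras
\[
A=\prod_{i=1}^p\cO(kx_i),\qquad A'=\prod_{j=1}^q\cO(ky_j)
\]
are elementary, so $\pi_1\mathrm{Bar}(C;A,A')=0$ by Theorem \ref{CRITERION}. The graded quotient maps $A\to V$ and $A'\to W$ are isomorphisms in all degrees whose entries are at most $1$. They therefore induce an isomorphism on the parts of degree $(1,\dots,1)$ of the bar constructions. We conclude that $H_1(C)=0$.

Put $G=H_0(C)$ and choose an equivariant section $G\to C$. It extends to a map of modules $G(\cO-,\cO-)\to C$ which is an isomorphism on $H_0$. The cokernel has $H_0=0$, so it vanishes. The long exact sequence and $H_1(C)=0$ then show that the kernel has $H_0=0$, so it vanishes too. For arbitrary algebras $A,A'$ we get natural isomorphisms
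\[
A\amalg A'\cong\pi_0\mathrm{Bar}(G(\cO-,\cO-);A,A')\cong G(A,A'),
\]
which is iii).\qed

\section{Examples and Counterexamples}\label{EXAMPLES}

\begin{example}
Condition iii) of Theorem \ref{CRITERION} holds in each of the following categories.
\begin{itemize}
\item[i)] Simplicial groups. Elementary objects are discrete, and $K(G*H,1)\simeq K(G,1)\vee K(H,1)$. Condition $(*)$ fails, because $\mathbb Z\times\mathbb Z$ is not free.
\item[ii)] Simplicial commutative algebras over a commutative ring $k$. Elementary objects are free as $k$-modules, so their tensor products are derived tensor products. For $k=\mathbb Z$, coproducts do not preserve all weak equivalences, so the restriction to elementary objects matters.
\item[iii)] Projective model categories of enriched diagrams of spaces or of pointed spaces, where coproducts are objectwise disjoint unions or wedges. After localization, this includes simplicial presheaves with the local projective structure and symmetric spectra with the stable structure.
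\item[iv)] Simplicial nonunital associative algebras, and simplicial Lie algebras, over a field of characteristic zero. In the first case, $A\amalg A'$ is the sum of the nonempty alternating tensor products of $A$ and $A'$, so coproducts preserve weak equivalences. The second case follows. Indeed, the enveloping algebra functor preserves coproducts and weak equivalences, and a Lie algebra is naturally a linear retract of its enveloping algebra.
\end{itemize}
\end{example}

\begin{example}
Simplicial sets with two base points form a proper combinatorial simplicial model category of the form $\M_\R$. The terminal object is elementary. Its coproduct with itself is a point, whereas the homotopy coproduct is a circle. By Theorem \ref{CRITERION}, some finite product sketch has no theory that rigidifies it in this category.
\end{example}

\begin{example}
The obstruction is not confined to empty products. Leibniz algebras over a field of characteristic zero satisfy $[y,[x,x]]=0$. The nonzero element $z=[x,x]$ of the free algebra $\cO(kx)$ thus spans a subalgebra $kz$. The element $[y,z]$ is nonzero in $kz\amalg\cO(ky)$, as one sees by mapping to the Leibniz algebra with basis $y,z,w$ whose only nonzero bracket of basis elements is $[y,z]=w$. But it vanishes in $\cO(kx)\amalg\cO(ky)$. So coproducts do not preserve injections, and condition iii) of Corollary \ref{PBW} fails. By Theorem \ref{CRITERION}, the sketch of two binary operations cannot be rigidified in simplicial Leibniz algebras.
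\end{example}

\begin{example}\label{CIRCLE}
Let $\M$ be the opposite of the category of pointed simplicial sets. It is proper, and finite products and finite coproducts preserve all its weak equivalences. Let $\B$ be the sketch of one binary operation. We claim that the homotopy algebra given by the pinch map $S^1\to S^1\vee S^1$ does not come from a strict algebra over any theory of $\B$.

Otherwise there is a pointed simplicial set $X\simeq S^1$ and a simplicial map $X\to X\vee X$ sending a generator $g\in\pi_1X$ to the product of its two copies. Let $\ell\ge1$ be the least number of nondegenerate edges in an edge loop representing $g$. The image of a shortest loop has at most $\ell$ nondegenerate edges. Collapsing either copy of $X$ turns it into a loop representing $g$, so it has at least $\ell$ such edges in each copy. This gives $2\ell\le\ell$, a contradiction.
\end{example}

\begin{example}
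The opposite of the category of pointed topological spaces does satisfy $(*)$, and it shows that cofibrancy of $\T$ is needed in Theorem \ref{COFIBRANT}. Let $\T$ be the ordinary theory of monoids. Sending the tuple of length $n$ to the classifying space of the free group of rank $n$ defines a model of $\T$ with underlying object $S^1$. For a strict algebra $X$, the counit laws force the diagonal of $X$ to lie in $X\vee X\subseteq X\times X$, so $X$ is a point. This observation is classical; see for instance the introduction of \cite{PRY}.
\end{example}

To conclude, one cofibrant theory rigidifies a given sketch in all targets satisfying $(*)$, and in every category of simplicial algebras where the rigidification of all sketches is possible at all. Among arbitrary simplicial model categories, $(*)$ characterizes rigidification on prescribed objects. In that generality we have not characterized the weaker property that every $\Theta_{\T_\B}$ be an equivalence. Example \ref{CIRCLE} shows that properness and homotopy invariance of finite products and coproducts do not suffice.

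\end{document}
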